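# Self-similar gelation profiles for Smoluchowski's coagulation equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct positive, rapidly decaying self-similar solutions of Smoluchowski's coagulation equation for every continuous positive kernel of homogeneity $\lambda\ge1$ that is asymptotically linear in the larger size. No closeness to a solvable kernel is assumed. For $\lambda>1$ these solutions describe gelation in finite time. For $\lambda=1$ we obtain the rapidly decaying profile conjectured by Herrmann, Niethammer and Velázquez. We also treat $x^\alpha y^\beta+x^\beta y^\alpha$ for $\beta$ near $1$, and show that the classical gelation exponent is wrong for $x^\alpha y+xy^\alpha$ when $0<\alpha\le1/3$.

## 1. Introduction

In terms of the mass flux, Smoluchowski's equation reads
$$\partial_t\int_x^\infty yf\,dy=J[f](x),\qquad J[f](x)=\iint_{y<x<y+z}yK(y,z)f(y)f(z)\,dy\,dz. \tag{1}$$
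We consider symmetric kernels of the form
$$K(x,y)=x^{\lambda-1}y\,\kappa(x/y)\qquad(0<x\le y), \tag{2}$$
where $\lambda\ge1$, $\kappa\in C([0,1])$ and $\kappa>0$ on $(0,1]$. Put $\kappa_0=\kappa(0)$. We sometimes assume that, for some $C$,
$$\kappa(z)\ge\kappa_0-Cz. \tag{R}$$
The *classical kernels* $K_{\alpha,\beta}=x^\alpha y^\beta+x^\beta y^\alpha$, with $\alpha,\beta\le1$ and $\lambda=\alpha+\beta>1$, have $\kappa=z^{1-\alpha}+z^{1-\beta}$ and satisfy (R).

The function $f=s(t)^{-\tau}\varphi(x/s(t))$, with $\dot s=s^{2+\lambda-\tau}$, solves (1) exactly when
$$x^2\varphi(x)=(\tau-2)\,m(x)+J[\varphi](x),\qquad m(x)=\int_x^\infty y\varphi\,dy. \tag{3}$$
Write $M_q=\int x^q\varphi\,dx$. A **profile** is a nonzero solution $\varphi\ge0$ of (3), for some $\tau\ge2$, with $M_q<\infty$ for all $q\ge\lambda$. For $\lambda>1$ no conservation law fixes $\tau$, so (3) is a nonlinear eigenvalue problem.

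### Previous results

For homogeneity below one, self-similar solutions were constructed in [7, 8]. For $\lambda>1$ gelation is known to occur [6], but to my knowledge the existence of rapidly decaying self-similar solutions had been proved only in three cases.

* The kernel $xy$ is explicitly solvable [13].
* Breschi and Fontelos [3] treated small perturbations $(xy)^{1-\epsilon}$. As noted in [2], positivity of their solutions is supported only by a formal argument.
* Bonacini, Niethammer and Velázquez [2] treated the singular diagonal kernel $x^{1+\lambda}\delta(x-y)$ for sufficiently large $\lambda$.

Classical scaling theory predicts $\tau=(\lambda+3)/2$ [4, 9]. Numerical and asymptotic studies contradict this [5, 12], as does [2] for the diagonal kernel.

For $\lambda=1$ and $\kappa_0>0$, Herrmann, Niethammer and Velázquez [10] conjectured a family of fat-tailed solutions ending in a rapidly decaying one. Solutions with very fat tails were constructed in [1]. The rapidly decaying solution was left open [1, Remark 1.4], except for the solvable kernel $x+y$.

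### New results

**Theorem 1.** *Every kernel (2) with $\kappa_0>0$ has a profile. Moreover, every profile of a kernel (2) has the following properties.*

1. *It is continuous, strictly positive, and decays faster than every power. Under (R) it decays exponentially.*
2. *If $\lambda>1$, then $2<\tau<1+\lambda$ and $x^\tau\varphi(x)\to A\in(0,\infty)$ as $x\to0$.*
3. *If $\lambda=1$, then $\tau=2$.*

For $\lambda>1$ the typical size $s(t)=[(1+\lambda-\tau)(T-t)]^{-1/(1+\lambda-\tau)}$ therefore diverges at a finite time $T$, and $f(t,x)\to Ax^{-\tau}$ as $t\uparrow T$. For $\lambda=1$ the solution has finite, constant mass. Examples satisfying (R) include $x^\alpha y+xy^\alpha$ for all $\alpha\in(0,1)$, and Smoluchowski's shear kernel $(x^{1/3}+y^{1/3})^3$.

**Theorem 2.** *For every $\alpha_0\in(0,1]$ there is $\delta>0$ such that $K_{\alpha,\beta}$ has a profile whenever $\alpha,\beta\le1$ and $|\alpha-\alpha_0|+|\beta-1|<\delta$.*

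The case $\alpha_0=1$ gives positive, exponentially decaying profiles for $(xy)^{1-\epsilon}$ with $\epsilon$ small.

**Theorem 3.** *For $K=x^\alpha y+xy^\alpha$ with $0<\alpha<1$, every profile satisfies*
$$0<\tau-2<e^{-(1-\alpha)/(2\alpha)}.$$
*If $\alpha\le1/3$, then $\tau<2+\alpha/2=(\lambda+3)/2$.*

Uniqueness, stability, and existence for the remaining classical kernels are not settled here.

### Method

We adapt Laurençot's construction of stationary solutions to coagulation–fragmentation equations [11], which builds on [7, 8]. There, a steady state of a problem regularised at small sizes is found in a weakly compact convex invariant set. The regularisation is then removed using uniform moment estimates.

Here the self-similar drift replaces fragmentation, and the regularisation is an absorbing cut-off. The fixed point also selects $\tau$. The main new ingredient is the estimate $M_q\lesssim M_{(q+\lambda)/2}^2$ of Section 4, which gives both compactness and a nonzero limit.

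## 2. Solutions with a cut-off

Put $\sigma=\tau-2$ and $\theta=\tau-1$. For $\varepsilon\ge0$, an *$\varepsilon$-solution* is a function $\varphi\ge0$ that vanishes on $(0,\varepsilon)$, has $0<M_\lambda<\infty$, and satisfies (3) a.e. on $(\varepsilon,\infty)$ for some $\sigma\ge0$. It is an *$\varepsilon$-profile* if $M_q<\infty$ for all $q\ge\lambda$.

The dilation $\varphi\mapsto\ell^{1+\lambda}\varphi(\ell\,\cdot)$ preserves (3). It replaces $\varepsilon$ by $\varepsilon/\ell$ and $M_q$ by $\ell^{\lambda-q}M_q$.

Let $\omega$ be $C^1$ and nondecreasing with $\omega(\varepsilon)=0$. Put $\psi=x\omega$ and suppose $\int\psi\varphi<\infty$. Multiplying (3) by $\omega'$ and using Tonelli's theorem gives
$$\int(x\psi'-\theta\psi)\varphi=Q(\psi):=\iint_{x<y}K(x,y)[\psi(x+y)-\psi(x)-\psi(y)]\varphi(x)\varphi(y). \tag{4}$$
Take $\omega=x^{q-1}-\varepsilon^{q-1}$, where $q\ge\max(\lambda,2)$ and $M_q<\infty$. Then
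$$(q-\theta)M_q+\sigma\varepsilon^{q-1}M_1=Q_q:=Q(x^q). \tag{5}$$
The term containing $M_1$ is absent if $\varepsilon=0$. Since $\varepsilon^{q-1}M_1\le M_q$,
$$(q-\theta)M_q\le Q_q\le(q-1)M_q. \tag{6}$$
By (2),
$$Q_q=\iint_{x<y}x^\lambda y^qh_q(x/y)\varphi(x)\varphi(y),\qquad h_q(z)=\kappa(z)\frac{(1+z)^q-1-z^q}{z}. \tag{7}$$
The function $h_q$ is continuous on $[0,1]$, with $h_q(0)=q\kappa_0$. We shall compare (7) with
$$M_\lambda M_q=\iint_{x<y}x^\lambda y^q\big(1+(x/y)^{q-\lambda}\big)\varphi(x)\varphi(y). \tag{8}$$

We also use *truncations* of $K$, meaning symmetric kernels $0\le\widetilde K\le K$. For these, (4)–(6) remain valid and (7) becomes an upper bound.

We write $K_n\to K$ if $\lambda_n\to\lambda$ and either $\kappa_n\to\kappa$ uniformly, or the kernels are classical and their exponents converge. In both cases $K_n\to K$ locally uniformly on $(0,\infty)^2$, and $\max_{[0,z_0]}\kappa_n\to\max_{[0,z_0]}\kappa$ for each $z_0\in(0,1]$.

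**Lemma 4.**

(a) *Let $p\ge\lambda+1$. A $1$-profile for $K$ or a truncation, with $M_p\ge2M_1$, satisfies $\theta\le2p-1$ and $M_\lambda\ge c(p)/\|\kappa\|_\infty$, where $c(p)>0$.*

(b) *Under (R) there is an integer $p_0\ge\lambda+1$ such that every $\varepsilon$-solution for $K$ with $M_{p_0}<\infty$ satisfies $\kappa_0M_\lambda\le1-1/p_0$. For classical kernels one can take $p_0=3$.*

(c) *Let $K_n\to K$, and let $\varphi_n$ be $\varepsilon_n$-profiles for $K_n$ or truncations of $K_n$. Suppose that $\theta_n$ and $M_{\lambda_n+1}(\varphi_n)$ are bounded, and that $M_{\lambda_n}(\varphi_n)\to D$ with $\kappa_0D<1$. Then $M_q(\varphi_n)$ is bounded for every large $q$.*

*Proof.* (a) By (5), $\sigma(M_p-M_1)\le(p-1)M_p$, so $\sigma\le2p-2$. With $q=2p$, (6) and (7) then give $M_q\le\|h_q\|_\infty M_\lambda M_q$.

(b) We may assume $\kappa_0>0$, so that $\min\kappa>0$. For a large integer $q\ge\max(3,\lambda+1)$, (R) gives
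$$h_q(z)\ge q\kappa(z)\big(1+\tfrac{q-1}2z\big)\ge q\kappa_0(1+z)\ge q\kappa_0(1+z^{q-\lambda}).$$
For classical kernels $\kappa\ge\kappa_0$ and $\lambda\le2$, so $q=3$ works. By (6)–(8), $q\kappa_0M_\lambda M_q\le(q-1)M_q$.

(c) Choose $z_0>0$ and $\rho<1$ with $M_{\lambda_n}\max_{[0,z_0]}\kappa_n\le\rho$ for large $n$. We have $h_{q,n}(z)\le q\max_{[0,z_0]}\kappa_n+C_qz$ on $[0,1]$. Hence
$$\big(q(1-\rho)-\theta_n\big)M_q\le C_qM_{\lambda_n+1}M_{q-1}.$$
For large $q$ the coefficient on the left is at least $1$. Conclude with $M_{q-1}\le\eta M_q+C_{q,\eta}M_{\lambda_n}$ for small $\eta$. ∎

The next lemma shows that concentration at the origin only changes the exponent and the amplitude of the limit. Narrow convergence means convergence against bounded continuous functions.

**Lemma 5.** *Let $\varphi_n$ be $\varepsilon_n$-solutions for $K_n\to K$, with $\varepsilon_n\to\varepsilon$ and $\theta_n\to\theta$. Suppose that*
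$$\nu_n:=x^{\lambda_n}\varphi_n\,dx\to d\,\delta_0+\nu\quad\text{narrowly on }[0,\infty),$$
*where $\nu\ne0$ is carried by $(\varepsilon,\infty)$. Assume that $d=0$ or that $\kappa_n\to\kappa$ uniformly.*

*Then $b:=1-\kappa_0d>0$, $\nu=x^\lambda\varphi\,dx$, and $\varphi/b$ is an $\varepsilon$-solution for $K$ with $\theta$ replaced by $\theta/b$. If $d=0$, the $K_n$ may be replaced by truncations that converge locally uniformly to $K$.*

*Proof.* In (4) take $0\le\omega'\in C_c^\infty(\varepsilon,\infty)$. The right side is $\frac12\iint F_n\,d\nu_n\,d\nu_n$, where $F_n$ is symmetric and
$$F_n(x,y)=\kappa_n(x/y)\,y^{1-\lambda_n}\,\frac{\psi(x+y)-\psi(x)-\psi(y)}{x}\qquad(x\le y).$$
The function $\psi$ is smooth, Lipschitz, and zero near $0$. So the $F_n$ are uniformly bounded and vanish near the origin. They extend continuously to $x=0$ with value $\kappa_n(0)y^{1-\lambda_n}\psi'(y)$.

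If $\kappa_n\to\kappa$ uniformly, the $F_n$ converge locally uniformly on $[0,\infty)^2$. If $d=0$, locally uniform convergence on $(0,\infty)^2$ suffices, and this also holds for the truncations. With $\mu=x^{-\lambda}\nu$ we obtain
$$\int(x\psi'-\theta\psi)\,d\mu=Q_\mu(\psi)+\kappa_0d\int x\psi'\,d\mu .$$
Equivalently, $b\,x^2\mu=\big((\theta-b)m_\mu+J[\mu]\big)dx$ on $(\varepsilon,\infty)$.

If $b\le0$, the left side is nonpositive and the right side is a nonzero nonnegative measure. Hence $b>0$ and $\mu$ has a density $\varphi$. Divide by $b^2$, and note that $\theta/b\ge1$. ∎

## 3. Steady states of the cut-off problem

**Proposition 6.** *Let $N\ge2$.*

(A) *If $K$ satisfies (R) and $p=p_0$, there is a $1$-profile with $N\le M_p/M_1\le N+1$.*

(B) *Let $p=4$, and let $K_u$ be classical kernels whose exponents depend continuously on $u\in[0,1]$. Let $U(\varphi)\in[0,1]$ be a continuous function of finitely many moments of $\varphi\neq0$, unchanged when $\varphi$ is multiplied by a positive constant. Then there is $\varphi$ which is a $1$-profile for $K_{U(\varphi)}$ and satisfies $N\le M_p/M_1\le N+1$.*

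*Proof.* We prove both statements together, taking $K_u\equiv K$ in case (A).

*Step 1: a fixed point.* Define $L$ by $L^{p-1}=2(N+1)$ and let $R>2L$. Choose a continuous $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Let $\mathcal Z$ be the set of probability measures on $[1,2R]$. It is convex and narrowly compact.

For $g\in\mathcal Z$, put $m_g(x)=g((x,2R])$. Let $J_g$ be the flux of $g/x$ for the truncated kernel $K_{U(g/x)}(y,z)\zeta(y/R)\zeta(z/R)$. Define
$$t(g)=\min\Big\{1,\Big(N+1-\int x^{p-1}dg\Big)_+\Big\},\qquad S(g)=\frac{(1-t(g))m_g+t(g)J_g}{x}\,\mathbf 1_{[1,2R]}\,dx.$$
By Fubini's theorem, the integral of a continuous function against $S(g)$ is a combination of integrals of continuous functions against $g$ and $g\otimes g$. The integrands depend continuously on $u$ in the uniform norm. So $S$ is narrowly continuous.

By the Schauder–Tychonoff theorem, the map $g\mapsto(g+S(g))/(1+\|S(g)\|)$ has a fixed point in $\mathcal Z$. It satisfies $S(g)=\rho g$ with $\rho=\|S(g)\|$. Write $t=t(g)$.

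We have $\rho>0$. Indeed, if $t<1$, then $g\ne\delta_1$, so $m_g\not\equiv0$. If $t=1$, then $g([1,L])\ge\frac12$, so $J_g\not\equiv0$. Thus $g$ has a bounded density and
$$\rho\,xg=(1-t)m_g+tJ_g.$$

If $t=0$, then $-\rho xm_g'=m_g$ and $m_g(2R)=0$, which forces $g=0$. If $t=1$, then $g(x)\le C\int_1^xg$, and Gronwall's lemma forces $g=0$. Hence $0<t<1$, that is, $N<\int x^{p-1}dg<N+1$.

Put $a=t/\rho$. Then $\varphi_R=ag/x$ is a $1$-profile for the truncated kernel, with $\sigma_R=(1-t)/\rho$, $M_1=a$ and $N<M_p/M_1<N+1$.

*Step 2: $R\to\infty$.* Let $u_R=U(\varphi_R)$ and let $\lambda_R$ be the corresponding homogeneity. By Lemma 4(a), $\theta_R$ is bounded and $M_{\lambda_R}\ge c>0$.

We have $g([1,L])\ge\frac12$, and the kernel is not truncated on $[1,L]^2$. So (6) gives
$$c\,a^2\le Q_p\le(p-1)(N+1)a$$
with $c>0$ independent of $R$. Thus $M_1$ and $M_p$ are bounded. Equation (3) gives $x^2\varphi_R\le\sigma_RM_1+CxM_{\lambda_R}^2$, so $\varphi_R$ is bounded in $L^\infty$.

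Along a subsequence, $u_R\to u$, $\theta_R$ converges, and $x^{\lambda_R}\varphi_R\,dx$ converges narrowly to a nonzero measure without an atom at $1$. Lemma 5 yields a $1$-solution $\varphi$ for $K_u$, and $M_p(\varphi)<\infty$ by lower semicontinuity.

By Lemma 4(b), $\kappa_0M_\lambda(\varphi)<1$. By Lemma 4(c), all moments of $\varphi_R$ are bounded, so they converge to those of $\varphi$. Hence $\varphi$ is a $1$-profile, $u=U(\varphi)$, and $N\le M_p/M_1\le N+1$. ∎

## 4. Removing the cut-off

Call a sequence of $\varepsilon_n$-profiles for $K_n\to K$ **good** if, after dilating its terms and passing to a subsequence:

* the hypotheses of Lemma 5 hold with $\varepsilon=0$;
* $M_q(\varphi_n)$ is bounded for every large $q$.

The limit $\varphi/b$ of a good sequence is a profile for $K$.

**Proposition 7.** *Let $\lambda$ be fixed, let $\kappa_n\to\kappa$ uniformly, and assume $\kappa_0>0$. Suppose that either the $\varphi_n$ are profiles for $K_n$, or they are $1$-profiles with $M_p/M_1\to\infty$ for some fixed $p\ge\lambda+1$. Then $(\varphi_n)$ is good.*

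*Proof.* In the first case set $p=\lambda+1$. Then $\theta_n\le p$ by (5).

In the second case, Lemma 4(a) shows that $\theta_n$ is bounded and $M_\lambda\ge c$. Hölder's inequality gives $M_\lambda\le M_p(M_1/M_p)^{(p-\lambda)/(p-1)}$, so $M_p\to\infty$.

In both cases $h_{p,n}\ge c>0$ on $[0,1]$ for large $n$, because $\kappa_0>0$. By (6)–(8), $\frac c2M_\lambda M_p\le(p-1)M_p$. Thus $D_n:=M_\lambda(\varphi_n)$ is bounded. Pass to a subsequence with $D_n\to D$ and $\theta_n\to\theta\ge1$.

The affine function $q\mapsto q(1-\kappa_0D)-\theta$ is nonzero at $q=0$, so it has at most one zero. Choose $P\ge p$ such that it has no zero in $[P,\infty)$. Dilate each $\varphi_n$ so that
$$M_P(\varphi_n)=1.$$
This changes neither $D_n$ nor $\theta_n$, and $M_p$ is now bounded by interpolation. In the second case the dilation-invariant quantity $\varepsilon_n^{\lambda-p}M_p$ tends to infinity, so $\varepsilon_n\to0$.

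Fix $q\ge P$ and $\eta>0$. The functions $h_{q,n}(z)-q\kappa_0(1+z^{q-\lambda})$ converge uniformly to a continuous function vanishing at $0$. For large $n$ they are therefore bounded in modulus by $\eta+C_{q,\eta}z^{(q-\lambda)/2}$. By (7) and (8),
$$|Q_q-q\kappa_0D_nM_q|\le\eta D_nM_q+C_{q,\eta}M_{(q+\lambda)/2}^2.$$
Also $\varepsilon_n^{q-1}M_1\le\varepsilon_n^{q-\lambda}D_n\to0$. Insert both facts in (5). Since $q-\theta_n-q\kappa_0D_n$ has a nonzero limit, a small choice of $\eta$ gives, for large $n$,
$$M_q(\varphi_n)\le C_q\,M_{(q+\lambda)/2}(\varphi_n)^2+o(1). \tag{9}$$

Apply (9) successively with $q=\lambda+2^j(P-\lambda)$, $j=1,2,\dots$. This bounds every moment of order at least $\lambda$. In particular $(\nu_n)$ is tight on $[0,\infty)$, so a subsequence converges narrowly to $d\delta_0+\nu$, with $\nu$ carried by $(0,\infty)$.

Finally, (9) with $q=P$ gives
$$\int x^{(P-\lambda)/2}d\nu=\lim M_{(P+\lambda)/2}(\varphi_n)>0.$$
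Hence $\nu\ne0$. ∎

**Proof of existence in Theorem 1.** If (R) holds, use Proposition 6(A) with $N\to\infty$, followed by Proposition 7.

In general, the functions $\kappa_n(z)=\kappa((z-\frac1n)_+)$ satisfy (R) and converge uniformly to $\kappa$. The corresponding kernels have profiles, and Proposition 7 applies to those. ∎

## 5. Properties of profiles

We now prove assertions 1–3 of Theorem 1. Let $\varphi$ be a profile, where $\kappa_0=0$ is allowed. Put
$$G=x^2\varphi,\qquad J=J[\varphi],\qquad k=\|\kappa\|_\infty,\qquad D(x)=\int_0^xy^\lambda\varphi\,dy.$$
For $0<r\le x/2$,
$$J(x)\le k\int_0^rz^{\lambda-1}\varphi(z)\int_{x-z}^xG(y)\,dy\,dz+k\Big(1+\frac xr\Big)D(x)\,m(x/2). \tag{10}$$
To see this, split the region $y<x<y+z$ into three parts.

* If $z<r$, then $z<y$ and $yK\le ky^2z^{\lambda-1}$.
* If $r\le z<y$, then $y>x/2$ and $yK\le k(x/r)yz^\lambda$.
* If $y\le z$, then $z>x/2$ and $yK\le ky^\lambda z$.

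**Step 1: pointwise bounds and continuity.** Let $q\ge\lambda$, and let $\xi\ge0$ satisfy $\int x^\lambda e^{3\xi x}\varphi<\infty$. The value $\xi=0$ is always allowed. Put $W=x^qe^{\xi x}$, so that $WG\in L^1$.

Use (3) and (10) with $r=\min(\delta,x/2)$. The function $(1+x)W(x)m(x/2)$ is bounded; near $0$ this follows from $m(x)\le x^{1-\lambda}M_\lambda$. Therefore
$$WG\le C_\delta+v*(WG),\qquad v(t)=2^qe^{\xi\delta}k\,\mathbf 1_{(0,\delta)}(t)\int_t^\delta z^{\lambda-1}\varphi\,dz.$$
For small $\delta$ we have $\|v\|_1=2^qe^{\xi\delta}kD(\delta)\le\frac12$. Iterating gives $WG\le2C_\delta+v^{*n}*(WG)$, and the last term tends to $0$ in $L^1$. Hence, almost everywhere,
$$G(x)\le Cx^{-q}e^{-\xi x}. \tag{11}$$

Now $\int_{(x-z)_+}^xyK(y,z)\varphi(y)\,dy$ is continuous in $x$ and at most $Cz^\lambda$, locally uniformly in $x>0$. By dominated convergence $J$ is continuous. So $\varphi$ has a continuous representative, for which (3) and (11) hold everywhere.

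**Step 2: positivity.** If the support had a finite supremum $x_1$, then $J>0$ on $(x_1,3x_1/2)$, contradicting (3). Thus $m>0$ everywhere, which gives $\varphi>0$ if $\sigma>0$.

If $\sigma=0$, let $x_0$ be the infimum of the support. For $x>x_0$, the pairs $y<x<z$ give $J(x)>0$. If $x_0>0$, then (3) gives $\varphi(x)\le C\int_{x_0}^x\varphi$ on $(x_0,2x_0)$. By Gronwall's lemma $\varphi$ vanishes there, a contradiction. So $x_0=0$ and $\varphi>0$.

**Step 3: behaviour at the origin.** Put $w=x^\sigma m$. By (3),
$$w'=-x^{\sigma-1}J,\qquad x^\sigma G=\sigma w+x^\sigma J.$$
If $\sigma>0$, then $G\ge\sigma w(1)x^{-\sigma}$ on $(0,1)$, and $M_\lambda<\infty$ forces $\sigma<\lambda-1$. This proves assertion 3. From now on in this step $\lambda>1$, so $0\le\sigma<\lambda-1$.

Let $w_j=w(2^{-j})$, and let $Y_j$ be the maximum of $x^\sigma J$ on $[2^{-j-1},2^{-j}]$. Then $w_j\le w_{j+1}\le w_j+Y_j$. With $r=x/2$, (10) gives
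$$J(x)\le kD(x)\Big(\max_{[x/2,x]}G+3m(x/2)\Big). \tag{12}$$
It follows that $Y_j\le CD(2^{-j})(w_j+Y_j+Y_{j+1})$. Since $D(0+)=0$, for all large $j$ we have
$$Y_j\le\eta_j(w_j+Y_{j+1}),\qquad\eta_j:=2CD(2^{-j})\le\tfrac13,\qquad\eta_j\to0.$$

Suppose $Y_j\ge w_j$ for one such $j$. Then
$$Y_{j+1}\ge(\eta_j^{-1}-1)Y_j\ge2Y_j\ge w_{j+1}.$$
By induction $Y_{i+1}/Y_i\to\infty$. This contradicts the bound $Y_i\le C2^{i\lambda}$ given by (11).

So $Y_j<w_j$ for all large $j$, and hence $Y_{j+1}<w_{j+1}\le2w_j$. Therefore
$$Y_j\le3\eta_jw_j,\qquad w_{j+1}\le(1+3\eta_j)w_j.$$
In particular $w_j$ grows subexponentially. Since
$$D(2^{-j})\le C\sum_{i\ge j}2^{-i(\lambda-1-\sigma)}w_{i+1},$$
the $\eta_j$ decay geometrically. Thus $w(0+)\in(0,\infty)$ and $Y_j\to0$. We conclude that $x^\tau\varphi=x^\sigma G\to\sigma w(0+)$.

It remains to exclude $\sigma=0$. In that case $m$ and $G=J$ are bounded on $(0,1]$, so (12) gives $G(x)\le CD(x)$ there. With $\overline G(x)=\sup_{(0,x]}G$ this yields $\overline G(x)\le Cx^{\lambda-1}\overline G(x)$. Then $G$ vanishes near $0$, contradicting Step 2. This proves assertion 2.

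**Step 4: exponential decay under (R).** By Step 1 it suffices to find a finite exponential moment. Put
$$\tilde h(z)=\kappa(z)\Big[(1+z)^{q-2}+\frac{(1+z)^{q-1}}{q-1}\Big].$$
Lemma 4(b) gives $\kappa_0M_\lambda<1$. So we can fix a large $q\ge\lambda+1$, and then $z_1,\delta\in(0,1)$, such that
$$\frac\sigma{q-1}+M_\lambda\max_{[0,z_1]}\tilde h\le1-2\delta.$$

For $L>0$ let $e(x)=\exp(\xi\min(x,L))$ and $E(\xi)=\int x^qe\varphi$. The function $e$ is nondecreasing and $e(x+y)\le e(x)e(y)$. Use (4) with $\omega'=x^{q-2}e$, so that $\omega\le x^{q-1}e/(q-1)$. Write the bracket in (4) as
$$y[\omega(x+y)-\omega(y)]+x[\omega(x+y)-\omega(x)].$$
This gives
$$\Big(1-\frac\sigma{q-1}\Big)E\le\iint_{x<y}x^\lambda y^q\,\tilde h(x/y)\,e(x)e(y)\varphi(x)\varphi(y).$$

For $X>0$, split the integral into $\{x\le X,\ y\ge X/z_1\}$, $\{x\le X,\ y<X/z_1\}$ and $\{x>X\}$. The three parts are at most
$$e^{\xi X}M_\lambda E\max_{[0,z_1]}\tilde h,\qquad e^{2\xi X/z_1}\|\tilde h\|_\infty M_\lambda M_q,\qquad\|\tilde h\|_\infty X^{\lambda-q}E^2.$$
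Put $C_0=2\|\tilde h\|_\infty M_\lambda M_q$. There is $\xi_X>0$, independent of $L$, such that
$$\delta E\le C_0+\|\tilde h\|_\infty X^{\lambda-q}E^2\qquad(0\le\xi\le\xi_X).$$

Let $B=M_q+2C_0/\delta$, and choose $X$ with $\|\tilde h\|_\infty X^{\lambda-q}B\le\delta/2$. The last inequality then excludes $E(\xi)=B$. Since $E$ is continuous and $E(0)<B$, we get $E(\xi_X)<B$. Letting $L\to\infty$ completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Let $K_*=K_{\alpha_0,1}$ and $\lambda_0=1+\alpha_0$. For this kernel $\kappa_0\in\{1,2\}$.

Let $\theta_*$ be the supremum of $\theta$ over the profiles of $K_*$. Proposition 7, applied to a maximising sequence, gives a profile with $\theta=\theta_*/b\ge\theta_*$. By Theorem 1, $\theta_*<\lambda_0$. Fix
$$\theta_*<\gamma_0<\gamma<\lambda_0.$$
In this section we consider only classical kernels with $\lambda\ge(\gamma+\lambda_0)/2$.

Define $a\in(0,1)$ by $a\gamma+4(1-a)=\lambda_0$, and set
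$$\Lambda(\varphi)=M_\gamma^aM_4^{1-a}/M_{\lambda_0}.$$
This quantity is invariant under dilations and under multiplication by positive constants.

**Lemma 8.** *Let $\varphi_n$ be $1$-profiles for classical kernels $K_n\to K$. If $M_4/M_1\to\infty$ and $\Lambda(\varphi_n)$ is bounded, then $(\varphi_n)$ is good.*

*Proof.* By Lemma 4(a), $\theta_n$ is bounded and $M_{\lambda_n}\ge c$. Dilate so that $M_4=M_{\lambda_0}$. Then $M_\gamma\le CM_4$, so $M_q\le CM_4$ for $\gamma\le q\le4$. In particular $M_4\ge c$.

These bounds give a fixed $L$ with $\int_{1/L}^Lx^{\lambda_0}\varphi_n\ge M_4/2$. Hence $M_1\ge c$, and by (6), $cM_4^2\le Q_4\le3M_4$. So $M_4$ and $M_\gamma$ are bounded.

The dilation-invariant quantity $M_4/(\varepsilon_n^3M_1)$ tends to infinity, so $\varepsilon_n\to0$. The measures $\nu_n$ are tight in $(0,\infty)$ and their masses are bounded below. Thus Lemma 5 applies along a subsequence, with $d=0$.

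The limit has $M_3<\infty$. Lemma 4(b), followed by Lemma 4(c), bounds all higher moments of $\varphi_n$. ∎

Next we use a desingularised Laplace transform, as in [13]. For an $\varepsilon$-profile of a classical kernel, put $\psi_s(x)=e^{-sx}-1+sx$ and
$$\Phi(s)=\int\psi_s\varphi,\qquad H(s)=\int x^{\lambda-1}(1-e^{-sx})\varphi .$$
Since $(1-z^{1-\alpha})(1-z^{1-\beta})\ge0$, we have $K_{\alpha,\beta}\le x^{\lambda-1}y+xy^{\lambda-1}$.

The function $\psi_s(x)/x$ is increasing, and the bracket in (4) for $\psi_s$ equals $(1-e^{-sx})(1-e^{-sy})$. Apply (4) with $\omega=\psi_s(x)/x-\psi_s(\varepsilon)/\varepsilon$, and drop the nonnegative term $\sigma M_1\psi_s(\varepsilon)/\varepsilon$ on the left. This gives
$$(s-H(s))\,\Phi'(s)\le\theta\,\Phi(s). \tag{13}$$
If $\varepsilon=0$ the subtracted constant is absent. If also $\beta=1$, equality holds in (13).

**Lemma 9.** *Let $(\varphi_n)$ be a good sequence for classical kernels $K_n\to K_*$. Then $d=0$, and $\Lambda(\varphi_n)\to\Lambda(\varphi)<\infty$ along the convergent subsequence.*

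*Proof.* The function
$$\frac{H_n(s)}s=\int\frac{1-e^{-sx}}{sx}\,d\nu_n$$
is nonincreasing in $s$, and $\lim_{s\to\infty}\lim_{n\to\infty}H_n(s)/s=d$. Since $\kappa_0\ge1$, we have $1-d\ge b>0$. As $\varphi/b$ is a profile for $K_*$,
$$\theta/(1-d)\le\theta/b\le\theta_*<\gamma_0.$$
So there is $s_0$ such that $\gamma_0(1-H_n(s)/s)\ge\theta_n$ for all $s\ge s_0$ and all large $n$. By (13), $s\Phi_n'\le\gamma_0\Phi_n$ on $[s_0,\infty)$.

Since $\Phi_n(s_0)\le s_0^2M_2/2$ is bounded, we obtain
$$e^{-1}\int_{1/s}^\infty\varphi_n\le\Phi_n(s)\le Cs^{\gamma_0}\qquad(s\ge s_0).$$
A dyadic summation gives $\int_0^rx^\gamma\varphi_n\le Cr^{\gamma-\gamma_0}$ for small $r$. Hence $d=0$. Together with the bounds on high moments, this gives convergence of $M_\gamma$, $M_{\lambda_0}$ and $M_4$. ∎

By Proposition 7 and Lemma 9, the supremum $\Lambda_*$ of $\Lambda$ over the profiles of $K_*$ is finite.

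**Claim.** *There are $\delta>0$ and $N_0\ge2$ with the following property. Let $\varphi$ be a $1$-profile for $K_{\alpha,\beta}$, with $|\alpha-\alpha_0|+|\beta-1|<\delta$ and $M_4/M_1\ge N_0$. If $K_{\alpha,\beta}=K_*$ or $\Lambda(\varphi)\le\Lambda_*+2$, then $\Lambda(\varphi)<\Lambda_*+1$.*

Otherwise there is a sequence of counterexamples with $K_n\to K_*$ and $M_4/M_1\to\infty$, all satisfying the same alternative. It is good, by Proposition 7 in the first case and by Lemma 8 in the second. By Lemma 9, a subsequence of $\Lambda(\varphi_n)$ converges to a number at most $\Lambda_*$. This contradiction proves the claim.

We finish with a Leray–Schauder type argument. Given $(\alpha,\beta)$ within distance $\delta$ of $(\alpha_0,1)$, let $K_u$ have exponents $(1-u)(\alpha_0,1)+u(\alpha,\beta)$. Set
$$U(\varphi)=\min\{1,(\Lambda_*+2-\Lambda(\varphi))_+\}.$$
For $N\ge N_0$, let $\varphi_N$ be given by Proposition 6(B).

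If $U(\varphi_N)=0$, the kernel is $K_*$. If $U(\varphi_N)>0$, then $\Lambda(\varphi_N)<\Lambda_*+2$. In both cases the claim gives $\Lambda(\varphi_N)<\Lambda_*+1$, so in fact $U(\varphi_N)=1$.

Thus the $\varphi_N$ are $1$-profiles for $K_{\alpha,\beta}$ with bounded $\Lambda$. Lemma 8 gives a profile as $N\to\infty$. ∎

## 7. Proof of Theorem 3

Here $\lambda=1+\alpha$, and $1<\theta<\lambda$ by Theorem 1. Equation (5) with $q=2$ reads $(2-\theta)M_2=2M_\lambda M_2$. Therefore
$$D:=M_\lambda=1-\theta/2.$$
Put $V=\Phi'$. Differentiating the equality in (13) gives
$$\frac{V}{sV'}=\frac{1-H/s}{\sigma+H'}.$$

Since $V'(r)=\int x^2e^{-rx}\varphi$ and $H'(s)=\int x^{1+\alpha}e^{-sx}\varphi$,
$$H'(s)=\frac1{\Gamma(1-\alpha)}\int_s^\infty(r-s)^{-\alpha}V'(r)\,dr\ \ge\ E(s):=\frac1{\Gamma(1-\alpha)}\int_s^\infty r^{-\alpha}V'(r)\,dr.$$
The function $E$ decreases from $E(0)=D$ to $0$. By concavity of $H$, we have $H/s\ge H'\ge E$.

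Since $V(0)=0$, Tonelli's theorem gives $\int_0^\infty s^{-\alpha}V'\,ds=\alpha\int_0^\infty s^{-\alpha-1}V\,ds$. Hence
$$D=\alpha\int_0^\infty\frac V{sV'}\,(-E')\,ds\le\alpha\int_0^D\frac{1-E}{\sigma+E}\,dE=\alpha\theta\log\frac{\sigma+D}\sigma-\alpha D.$$
As $\sigma+D=\theta/2$, this says
$$F(\theta):=\alpha\theta\log\frac{\theta}{2(\theta-1)}-\lambda\Big(1-\frac\theta2\Big)\ge0.$$
Using $\theta<\lambda<2$, we obtain
$$\sigma\le\frac\theta2\exp\Big(-\frac{\lambda(2-\theta)}{2\alpha\theta}\Big)<e^{-(1-\alpha)/(2\alpha)}.$$

Finally, let $\alpha\le1/3$. The function $\alpha\log(\frac1\alpha+\frac12)$ is increasing on $(0,\frac13]$, so
$$F\Big(1+\frac\alpha2\Big)=\Big(1+\frac\alpha2\Big)\alpha\log\Big(\frac1\alpha+\frac12\Big)-\frac{(1+\alpha)(2-\alpha)}4\le\frac7{18}\log\frac72-\frac12<0.$$
Moreover $F(2)=0$ and $F''(\theta)=\alpha/(\theta(\theta-1)^2)>0$. Hence $F<0$ on $[1+\alpha/2,2)$. It follows that $\theta<1+\alpha/2$, that is, $\tau<(\lambda+3)/2$. ∎
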